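\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{Isolated singularities of solutions to the Moser--Trudinger equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Caffarelli--Gidas--Spruck theorem in dimension two. For nonlinearities growing like $e^{u^p}$ with $1<p\le2$, every positive solution with a non-removable isolated singularity is asymptotic to a radial singular solution. No symmetry, energy bound or boundary condition is assumed. In the critical case $p=2$, a Pohozaev invariant decides removability and determines the exact rate of blow-up.
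\end{abstract}

\section{Introduction}

Let $B_1\subset\R^2$ be the unit disc and let $K\in C^{0,\beta}(\bar B_1)$ be positive, $0<\beta\le1$. We consider positive $C^2$ solutions of
\begin{equation}\label{eq}
-\Delta u=K(x)f(u)\quad\mbox{in }B_1\setminus\{0\}.
\end{equation}
Throughout, $f\in C([0,\infty))\cap C^1((0,\infty))$ is nondecreasing and positive on $(0,\infty)$, and
\begin{equation}\label{F}
\frac{f'(s)}{f(s)}=ps^{p-1}+O(s^{p-2-\va})\quad\mbox{as }s\to\infty,
\end{equation}
where $1<p\le2$ and $0<\va<p-1$. Examples are $s^qe^{s^p}$ with $q\ge0$, and $s(e^{s^2}-1)$. The main case is the Moser--Trudinger equation $-\Delta u=Kue^{u^2}$. The radius of the disc plays no role. By means of isothermal coordinates, \eqref{eq} includes the same equation on any smooth Riemannian surface.

In dimensions $n\ge3$, Caffarelli--Gidas--Spruck \cite{CGS} showed that singular solutions of $-\Delta u=u^q$ are asymptotically radial for $\frac n{n-2}\le q\le\frac{n+2}{n-2}$. At the critical exponent the limits are the Fowler solutions, which are distinguished by a Pohozaev invariant; see also \cite{KMPS}. The critical case was extended to general metrics by Marques \cite{M} for $n\le5$, by Xiong--Zhang \cite{XZ} for $n=6$, and by Han--Jiang--Wang--Xiong--Zhang \cite{HJ} in the sharp range $n\le29$.

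In the plane, the two ends of the range in \cite{CGS} correspond to $e^u$ and $e^{u^2}$. The Liouville equation, which is the lower end, was treated by Chou--Wan \cite{CW}. For faster growth, solutions extend across the origin as distributional solutions (Dhanya--Giacomoni--Prashanth \cite{DGP}), but they need not be bounded. Radial solutions with $u^p\sim2\ln\frac1{|x|}$ were constructed by Ioku--Ruf--Terraneo \cite{IRT}, Ibrahim--Kikuchi--Nakanishi--Wei \cite{IKNW} and Fujishima--Ioku--Ruf--Terraneo \cite{FIRT}. To our knowledge, the behavior of a general, non-radial singular solution has not been determined. We determine it up to and including critical growth.

\begin{thm}\label{main}
Let $u$ be a positive solution of \eqref{eq} whose singularity at $0$ is not removable. Then there is a radial solution $u_0$ of $-\Delta u_0=K(0)f(u_0)$ in a punctured disc, tending to $+\infty$ at $0$, such that
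\[
u(x)=u_0(|x|)+O(|x|^\alpha)\quad\mbox{as }x\to0,\quad\mbox{for every }\alpha<\beta .
\]
\end{thm}

For $p=2$ there is a family of limits with different rates of blow-up, in analogy with the Fowler family. They are distinguished by a Pohozaev invariant $P(u)$, defined in Section \ref{s3}.

\begin{thm}\label{crit}
Let $p=2$ and let $u$ be a positive solution of \eqref{eq}. Then $-\frac12\le P(u)\le0$, and $P(u)=0$ exactly when $0$ is removable. If $P(u)<0$, then
\begin{equation}\label{rate}
\liminf_{x\to0}\frac{u(x)^2}{2\ln(1/|x|)}=-2P(u),\qquad \limsup_{x\to0}\frac{u(x)^2}{2\ln(1/|x|)}=1 .
\end{equation}
For $K\equiv1$, each number in $(-\frac12,0)$ is the invariant of a radial solution in a punctured disc.
\end{thm}

Singular solutions with $u^2\sim2\ln\frac1{|x|}$, such as those cited above, correspond to the endpoint $P=-\frac12$. It may help to picture the others in the variable $t=\ln\frac1{|x|}$, where their graphs resemble polygons inscribed in the parabola $u^2=2t$. Such bouncing is familiar from work on radial solutions by Atkinson--Peletier \cite{AP}, McLeod--McLeod \cite{MM} and Naimen \cite{N}. The proofs below do not rely on this picture. We make no claim for $p>2$.

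The first difficulty is to exclude bubbles accumulating at the origin. The size of $f$ alone cannot do this, since the inequalities $0\le-\Delta u\le f(u)$ have arbitrarily large solutions (Taliaferro \cite{T}). Moreover, \eqref{eq} is not invariant under inversions. We use the method by which Xiong--Zhang \cite{XZ} handled the borderline dimension $6$. Spheres are moved around a hypothetical bubble, inside a ball of fixed size that contains the singular point. A radial auxiliary function absorbs the loss of invariance, and the positive lower bound of $u$ dominates this function on the outer boundary. The exponent $p=2$ is borderline in the same sense: the tail of a bubble reaches the level zero at a distance of order one, up to lower order terms in the exponent. The second difficulty is to exclude degenerating towers of bubbles centered at the origin. As in \cite{M,XZ}, this is done by combining a Pohozaev identity with the spherical average. Here the identity comes from dilations of $t$ rather than of $x$.

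Auxiliary functions in the moving planes and moving spheres methods go back to Brezis--Li--Shafrir \cite{BLS}, Chen--Lin \cite{CLin} and Li--Zhang \cite{LZ}. The rescaling we use is that of Adimurthi--Struwe \cite{AS}. For solutions of the Dirichlet problem that are smooth in the whole domain, see \cite{MaMa,DT} and the recent energy bounds in \cite{HWZ,CLPZ}.

Section \ref{s2} contains the upper bound. In Section \ref{s3} we study the Pohozaev integral and prove Theorem \ref{crit}. Theorem \ref{main} is proved in Section \ref{s4}.

\section{The upper bound}\label{s2}

After multiplying $f$ by a constant, we may assume $K(0)=1$. We set $f(s)=f(0)$ for $s<0$. Constants $C$ may depend on $f$, $K$ and $u$. Integrating \eqref{F} gives
\begin{equation}\label{logf}
\ln f(s)=s^p+O(s^{p-1-\va})\quad\mbox{as }s\to\infty .
\end{equation}
A superharmonic function that is bounded below near an isolated point extends superharmonically across it. Such a point can therefore be ignored in the minimum principle. In particular,
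\begin{equation}\label{Lambda}
u\ge\Lambda:=\min_{\partial B_{1/2}}u>0\quad\mbox{in }B_{1/2}\setminus\{0\}.
\end{equation}

\begin{thm}\label{ub}
Every positive solution of \eqref{eq} satisfies
\[
\limsup_{x\to0}|x|^2u(x)^{p-1}f(u(x))<\infty .
\]
\end{thm}

\begin{proof}
Put $Q(s)=s^{p-1}f(s)$ and suppose that $|\xi_k|^2Q(u(\xi_k))\to\infty$ for some $\xi_k\to0$. We reach a contradiction in four steps. All statements are for large $k$.

\medskip\noindent\textbf{Step 1. The bubble.}
Let $x_k$ maximize $(\frac12|\xi_k|-|x-\xi_k|)^2Q(u(x))$ over $|x-\xi_k|\le\frac12|\xi_k|$. Put $\rho_k=\frac12|\xi_k|-|x_k-\xi_k|$ and $\ga_k=u(x_k)$. Then $\rho_k\le|x_k|\to0$, $\rho_k^2Q(\ga_k)\to\infty$, $\ga_k\to\infty$, and
\begin{equation}\label{sel}
Q(u(x))\le\big(1-|x-x_k|/\rho_k\big)^{-2}Q(\ga_k)\quad\mbox{for }|x-x_k|<\rho_k .
\end{equation}
Define
\[
g_k=p\ga_k^{p-1},\qquad \mu_k^2=\frac8{K(x_k)g_kf(\ga_k)},\qquad R_k=\frac1{4\mu_k},\qquad\delta_k=\ga_k^{-1-\va},
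\]
and $v_k(y)=g_k\big(u(x_k+\mu_ky)-\ga_k\big)$. We have $\rho_k/\mu_k\to\infty$, so the singular point $z_k=-x_k/\mu_k$ tends to infinity. In $\bar B_{R_k}\setminus\{z_k\}$,
\begin{equation}\label{vk}
-\Delta v_k=\kappa_k(y)G_k(v_k),\qquad \kappa_k(y)=\frac{K(x_k+\mu_ky)}{K(x_k)},\qquad G_k(\tau)=\frac{8f(\ga_k+\tau/g_k)}{f(\ga_k)} .
\end{equation}
The function $G_k$ is nonnegative and nondecreasing. For $\tau\ge-g_k\ga_k/2$, \eqref{F} gives
\[
\ln\big(G_k(\tau)/8\big)=(\ga_k+\tau/g_k)^p-\ga_k^p+O(\delta_k|\tau|).
\]
The difference of powers is at least $\tau$ by convexity. For bounded $\tau$ it equals $\tau+O(\ga_k^{-p})$, and $\ga_k^{-p}\le\delta_k$. Hence
\begin{align}
G_k(\tau)&=8e^\tau(1+O(\delta_k))&&\mbox{for $\tau$ in bounded sets},\label{G1}\\
G_k(\tau)&\ge8e^\tau(1-C\delta_k|\tau|)&&\mbox{for all }\tau\in\R.\label{G2}
\end{align}
For $\tau<-g_k\ga_k/2$, \eqref{G2} holds because its right side is negative.

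By \eqref{sel} and \eqref{G1}, $v_k\le o(1)$ and $0\le-\Delta v_k\le C$ on compact sets. Also $v_k(0)=0$. By the Harnack inequality and elliptic estimates, a subsequence converges in $C^1_{loc}(\R^2)$ to a solution of $-\Delta U=8e^U$ with $U\le U(0)=0$.

By \eqref{logf}, $\ln R_k=\frac12\ga_k^p+O(\ga_k^{p-1-\va})$. Using \eqref{Lambda} and $p\le2$, we obtain
\begin{equation}\label{outer}
v_k\ge p\Lambda\ga_k^{p-1}-p\ga_k^p\ge-4\ln R_k+\Lambda\ga_k^{p-1}\quad\mbox{in }\bar B_{R_k}\setminus\{z_k\}.
\end{equation}
The circular mean $\bar v_k(r)$ is concave in $\ln r$. So for fixed $R$,
\[
-4\ln R_k\le\bar v_k(R_k)\le\bar v_k(R)+R\bar v_k'(R)\ln(R_k/R).
\]
Dividing by $\ln R_k$ and letting $k\to\infty$ gives $\int_{B_R}8e^U\le8\pi$. Chen--Li \cite{CLi} proved that the solutions of $-\Delta U=8e^U$ in $\R^2$ with $e^U\in L^1$ are the functions $2\ln\frac{c}{1+c^2|y-y_0|^2}$, $c>0$. Therefore
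\[
U(y)=-2\ln(1+|y|^2).
\]

\medskip\noindent\textbf{Step 2. The error made by inversion.}
For $\lda\in[\frac12,2]$ let $\Sigma_\lda=\{\lda<|y|<R_k\}$, and write
\[
y^\lda=\frac{\lda^2y}{|y|^2},\qquad v^\lda(y)=v(y^\lda)-4\ln\frac{|y|}\lda .
\]
Since $v_k$ is smooth and uniformly bounded in $\bar B_2$, we have $v_k^\lda=-4\ln|y|+O(1)$ in $\Sigma_\lda$. Also $\mu_k^\beta\le\delta_k$, so $|\kappa_k(y)-1|\le C\delta_k(1+|y|)$. Thus \eqref{G1} and \eqref{G2} give, in $\Sigma_\lda$,
\begin{equation}\label{inv}
-\Delta v_k^\lda=\frac{\lda^4}{|y|^4}\kappa_k(y^\lda)G_k(v_k(y^\lda))\le8e^{v_k^\lda}(1+C\delta_k)\le C_1|y|^{-4}
\end{equation}
and $\kappa_kG_k(v_k^\lda)\ge8e^{v_k^\lda}(1-C\delta_k|y|)$. Consequently
\begin{equation}\label{err}
-\Delta v_k^\lda-\kappa_kG_k(v_k^\lda)\le C_0\delta_k|y|^{-3}\quad\mbox{in }\Sigma_\lda .
\end{equation}
The constants $C_0$ and $C_1$ do not depend on $k$ or $\lda$.

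\medskip\noindent\textbf{Step 3. The auxiliary function.}
Set
\[
h_\lda(y)=C_0\delta_k\Big(\frac1\lda\ln\frac{|y|}\lda+\frac1{|y|}-\frac1\lda\Big).
\]
Then $\Delta h_\lda=C_0\delta_k|y|^{-3}$, and $h_\lda=\partial_rh_\lda=0$ on $\partial B_\lda$. In $\Sigma_\lda$,
\[
0\le h_\lda\le C\delta_k\ln R_k\le C\ga_k^{p-1-\va}.
\]
By \eqref{err} and the monotonicity of $G_k$,
\[
-\Delta(v_k^\lda+h_\lda)\le\kappa_kG_k(v_k^\lda+h_\lda).
\]
Hence $W_\lda:=v_k-v_k^\lda-h_\lda$ vanishes on $\partial B_\lda$ and satisfies
\begin{equation}\label{sup}
-\Delta W_\lda\ge0\quad\mbox{at every point of }\Sigma_\lda\setminus\{z_k\}\mbox{ where }W_\lda\ge0.
\end{equation}
On the outer boundary, \eqref{outer} dominates the auxiliary function:
\begin{equation}\label{bdry}
W_\lda\ge\Lambda\ga_k^{p-1}-C\ga_k^{p-1-\va}-C\ge1\quad\mbox{on }\partial B_{R_k}.
\end{equation}

\medskip\noindent\textbf{Step 4. Moving the circles.}
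As $k\to\infty$, $W_\lda$ converges in $C^1_{loc}(\{|y|\ge\lda\})$ to
\begin{equation}\label{model}
U-U^\lda=2\ln\Big(1+\frac{(|y|^2-\lda^2)(1-\lda^2)}{\lda^2(1+|y|^2)}\Big).
\end{equation}
For $\lda=\frac12$ this limit is positive for $|y|>\frac12$, has positive radial derivative on $\partial B_{1/2}$, and tends to $4\ln2$ at infinity. Fix $R$ so large that the limit exceeds $2$ on $\partial B_R$ and $C_1<4R^2$. Then $W_{1/2}>0$ for $\frac12<|y|\le R$, and $W_{1/2}\ge1$ on $\partial B_R$. By \eqref{inv}, $W_{1/2}-\frac{C_1}4|y|^{-2}$ is superharmonic in $\{R<|y|<R_k\}\setminus\{z_k\}$. It is bounded below, and it is positive on both boundary circles. Hence $W_{1/2}>0$ in $\Sigma_{1/2}\setminus\{z_k\}$.

Fix $k$, and let $\bar\lda$ be the largest number in $[\frac12,2]$ such that $W_\lda\ge0$ in $\Sigma_\lda\setminus\{z_k\}$ for all $\lda\in[\frac12,\bar\lda]$. By \eqref{sup} and \eqref{bdry}, $W_{\bar\lda}$ is superharmonic and positive in $\Sigma_{\bar\lda}\setminus\{z_k\}$. It has a positive lower limit at $z_k$, and $\partial_rW_{\bar\lda}>0$ on $\partial B_{\bar\lda}$ by the Hopf lemma. The function $v_k^\lda+h_\lda$ depends continuously on $\lda$ in the $C^1$ norm, so $W_\lda\ge0$ for all $\lda$ close to $\bar\lda$. This forces $\bar\lda=2$.

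Letting $k\to\infty$ in $W_2\ge0$, we see that the function \eqref{model} with $\lda=2$ is nonnegative for $|y|>2$. It is negative there, a contradiction.
\end{proof}

From now on we write $u=u(t,\theta)$ with $x=e^{-t}(\cos\theta,\sin\theta)$. The operators $\nabla$ and $\Delta$ refer to $(t,\theta)$, and $\av{\cdot}$ is the mean in $\theta$. Equation \eqref{eq} becomes
\[
-\Delta u=S:=e^{-2t}Kf(u),\qquad K=1+O(e^{-\beta t}).
\]
We put
\[
w=\av u,\qquad\varphi=u-w,\qquad\bar S=\av S=-w'',\qquad b(t)=t^{1-1/p},\qquad\eta=\frac{p-1-\va}p,
\]
and
\[
\sigma(t)=e^{-t/4}+\int_1^\infty e^{-|t-\tau|}\bar S(\tau)\ud\tau .
\]

\begin{cor}\label{cyl}
For large $t$,
\begin{gather}
u^p\le2t+Ct^\eta,\qquad0\le w'(t)=\int_t^\infty\bar S\le\frac C{b(t)},\label{c1}\\
|\nabla u|\le\frac C{b(t)},\qquad C^{-1}S\le e^{-2t}f(w)\le CS,\label{c2}\\
S+|\varphi|+|\nabla\varphi|\le C\sigma(t),\qquad\sigma(t)+\int_t^\infty\sigma\le\frac C{b(t)}.\label{c3}
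\end{gather}
\end{cor}

\begin{proof}
Theorem \ref{ub} and \eqref{logf} give the bound on $u^p$. They also give $S\le C/b$: use the theorem where $u^p\ge t$, and note that $S\le Ce^{-t/2}$ elsewhere. Since $w$ is concave and positive, $0\le w'(t)\le2w(t)/t$. This proves \eqref{c1}.

The Green function of the cylinder for functions with zero mean in $\theta$ is
\[
\Gamma(t,\theta)=-\frac1{4\pi}\ln\big(1-2e^{-|t|}\cos\theta+e^{-2|t|}\big).
\]
It satisfies
\[
\av{|\Gamma|+|\nabla\Gamma|}\le Ce^{-|t|}\Big(1+\ln^+\frac1{|t|}\Big).
\]
The function $\varphi-\Gamma*(S\mathbf 1_{\{t>1\}})$ is harmonic for $t>1$, has zero mean in $\theta$, and grows at most polynomially. So it and its gradient are $O(e^{-t})$. Inserting $S\le C/b$ yields $|\varphi|+|\nabla\varphi|\le C/b$, and thus $|\nabla u|\le C/b$.

Since $f'(u)/f(u)\le Cb$, it follows that $|\nabla\ln f(u)|\le C$. This gives \eqref{c2}, and also $S(t,\theta)\le C\bar S(\tau)$ for $|t-\tau|\le1$. Returning to the convolution, we obtain the first part of \eqref{c3}. The second part follows from $\bar S\le C/b$ and $\int_t^\infty\sigma\le C\sigma(t)+2w'(t)$.
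\end{proof}

\section{Lower bound and removability}\label{s3}

Let $a(t)=w(t)-tw'(t)$. This is the intercept of the tangent to the graph of $w$, and $a'=t\bar S>0$.

\begin{lem}\label{sing}
If $0$ is not removable, then $w\to\infty$, $a\to\infty$ and $\limsup_{t\to\infty}w^p/(2t)=1$.
\end{lem}

\begin{proof}
A bounded solution extends to a $C^2$ solution in $B_1$. Since $\varphi$ is bounded and $w$ is nondecreasing, we must have $w\to\infty$. If $a$ were bounded, then $\int^\infty t\bar S<\infty$, so $\int^\infty w'<\infty$ by \eqref{c1}, a contradiction. Finally, suppose that $w^p\le2(1-c)t$ for some $c>0$ and all large $t$. Then $\bar S\le Ce^{-ct}$ by \eqref{logf} and \eqref{c2}, so $a$ is bounded, which is again impossible. The upper limit is at most $1$ by \eqref{c1}.
\end{proof}

Now let $p=2$, so that $b=\sqrt t$ and $\eta=\frac{1-\va}2$. With $F(s)=\int_0^sf$, define the Pohozaev integral
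\[
P(t,u)=\big\langle\,t\big(u_t^2-u_\theta^2+2e^{-2t}F(u)\big)-uu_t\,\big\rangle .
\]
Differentiating and using the equation, we find
\begin{equation}\label{poh}
\begin{split}
\frac{\mathrm d}{\mathrm dt}P(t,u)={}&-2\av{u_\theta^2}+e^{-2t}\av{uf(u)-(4t-2)F(u)}\\
&+e^{-2t}\av{(K-1)f(u)(u-2tu_t)} .
\end{split}
\end{equation}
Criticality appears as a cancellation in the middle term.

\begin{lem}\label{canc}
Let $p=2$ and $A>0$. There is $C=C(f,A)$ such that, for $t\ge C$ and $0<s\le(2t+At^\eta)^{1/2}$,
\[
e^{-2t}|sf(s)-(4t-2)F(s)|\le Ct^{-\va/2}e^{-2t}f(s)+Ct^{-3}.
\]
\end{lem}

\begin{proof}
By \eqref{F}, $\big(f(s)/(2s)\big)'=f(s)(1+O(s^{-1-\va}))$. Hence
\begin{equation}\label{Fasy}
F(s)=\frac{f(s)}{2s}\big(1+O(s^{-1-\va})\big)\quad\mbox{as }s\to\infty.
\end{equation}
In the given range, $\ln f(s)\le s^2+A't^\eta$ with $A'=A'(f,A)$. If $s^2\le2t-(A'+1)t^\eta$, then $e^{-2t}f(s)\le e^{-t^\eta}$, and the estimate follows from $F(s)\le sf(s)$. Otherwise $s^2-2t=O(t^\eta)$, and \eqref{Fasy} gives
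\[
sf(s)-(4t-2)F(s)=\frac{f(s)}s\big(s^2-2t+O(t^\eta)\big)=O(t^{-\va/2})f(s).\qedhere
\]
\end{proof}

By Corollary \ref{cyl} and Lemma \ref{canc}, the right side of \eqref{poh} is $O(t^{-\va/2}\sigma+t^{-3})$. Therefore the limit
\[
P(u):=\lim_{t\to\infty}P(t,u)
\]
exists, and $|P(t,u)-P(u)|\le Ct^{-(1+\va)/2}$.

Next, $e^{-2t}F(u)\le Ct^{-1/2}\sigma$. This follows from \eqref{Fasy} where $u^2\ge t$, and from $e^{-2t}F(u)\le Ce^{-t/2}$ elsewhere. Writing $u=w+\varphi$ in $P(t,u)$, we get $P(t,u)=-aw'+O(\sqrt t\,\sigma)$. Thus
\begin{equation}\label{key}
|a(t)w'(t)+P(u)|\le C\sqrt t\,\sigma(t)+Ct^{-(1+\va)/2}.
\end{equation}
By \eqref{c3}, for each large $T$ there is $T^*\in[T-T^{3/4},T]$ with $\sigma(T^*)\le CT^{-5/4}$. At this point,
\begin{equation}\label{good}
|a(T^*)w'(T^*)+P(u)|\le T^{-1/2}.
\end{equation}

\begin{thm}\label{remo}
Let $p=2$. If $0$ is removable, then $P(u)=0$. Otherwise $-\frac12\le P(u)<0$ and \eqref{rate} holds.
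\end{thm}

\begin{proof}
In the removable case $u$ is bounded and $\nabla u=O(e^{-t})$, so $P(u)=0$. Assume that $0$ is not removable.

\medskip\noindent\textbf{Claim 1.} $P(u)<0$.

There are arbitrarily large $T$ with $w'(T)\ge\frac12T^{-1/2}$. Indeed, otherwise $w\le\sqrt t+C$, contrary to Lemma \ref{sing}. For such $T$, concavity and \eqref{good} give
\[
-P(u)\ge a(T^*)w'(T)-T^{-1/2}\ge\big(\tfrac12a(T^*)-1\big)T^{-1/2}.
\]
The right side is positive for large $T$, because $a\to\infty$.

\medskip\noindent\textbf{Claim 2.} $\ell:=\liminf_{t\to\infty}w^2/(2t)=-2P(u)$.

We have $w^2=(a+tw')^2\ge4taw'$. Since $w(T)\ge w(T^*)$, \eqref{good} gives $\ell\ge-2P(u)$. In particular $P(u)\ge-\frac12$.

If $\ell=1$, then $w/\sqrt{2t}\to1$, and concavity gives $\sqrt{2t}\,w'\to1$. So $aw'=ww'-tw'^2\to\frac12$, and $P(u)=-\frac12$ by \eqref{good}.

If $\ell<1$, then by Lemma \ref{sing} the function $w^2/(2t)$ has local minimum points $t_k\to\infty$ at which its values tend to $\ell$. At these points $w=2tw'$, so $aw'=w^2/(4t)\to\ell/2$. Since $w'\le Ct^{-1/2}$, there is $c>0$ such that $w(t)^2\le2(1-c)t$ for $|t-t_k|\le ct_k$ and $k$ large. On this interval $\bar S\le Ce^{-ct}$. Hence $\sigma(t_k)$ is exponentially small in $t_k$, and \eqref{key} gives $\ell=-2P(u)$.

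\medskip
Since $u-w\to0$, \eqref{rate} follows from Claim 2 and Lemma \ref{sing}.
\end{proof}

The next corollary is what prevents the bubbles centered at the origin from degenerating.

\begin{cor}\label{slope}
Let $1<p\le2$. If $0$ is not removable, then $\nu:=\limsup_{t\to\infty}(w^p)'<4$.
\end{cor}

\begin{proof}
For large $t$ we have $a>0$, that is, $w'<w/t$. Hence $\nu\le2p$, which suffices if $p<2$.

Let $p=2$ and put $Y=ww'$, a bounded function. Since $w^2\le(2+o(1))t$,
\[
Y-aw'=tw'^2=\frac{tY^2}{w^2}\ge\frac{Y^2}2-o(1).
\]
By \eqref{good}, this yields $Y(T^*)\le1+\sqrt{1+2P(u)}+o(1)$. Both $w'$ and $w/t$ are decreasing, so $Y(T)\le(T/T^*)Y(T^*)$. Therefore $\nu\le2+2\sqrt{1+2P(u)}$, which is less than $4$ by Theorem \ref{remo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
In view of Theorem \ref{remo}, only the existence statement remains. Let $J\subset(0,\frac12)$ be a compact interval. For $\varrho\in J$ and large $T$, solve
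\[
w''=-e^{-2t}f(w),\qquad w(T)=2\sqrt{\varrho T},\qquad w'(T)=\sqrt{\varrho/T}.
\]
Since $4\varrho<2$, we have $P(T,w)=-\varrho+o(1)$ as $T\to\infty$, uniformly in $\varrho\in J$.

Let $[T,T')$ be the maximal interval on which $w>0$ and $P(t,w)<0$. On this interval $ww'>tw'^2+2te^{-2t}F(w)$. Consequently
\[
0<w'<\frac wt,\qquad2te^{-2t}F(w)\le\frac{w^2}{4t}.
\]
By \eqref{logf} and \eqref{Fasy}, it follows that $w^2\le2t+At^\eta$ and $w'\le At^{-1/2}$, with $A$ depending only on $f$. Now \eqref{poh} and Lemma \ref{canc} give, for $T\le t_1<t_2<T'$,
\[
|P(t_2,w)-P(t_1,w)|\le Ct_1^{-\va/2}w'(t_1)+Ct_1^{-2}\le Ct_1^{-(1+\va)/2},
\]
where $C$ depends only on $f$. For large $T$ this keeps $P(t,w)$ away from zero, so $T'=\infty$.

The same estimate shows that, for fixed large $T$, $P(t,w)$ converges as $t\to\infty$ uniformly in $\varrho$. Thus $P(w)$ is continuous in $\varrho$, and $P(w)=-\varrho+o(1)$ uniformly as $T\to\infty$. Since $J$ is arbitrary, the intermediate value theorem gives every value in $(-\frac12,0)$.
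\end{proof}

\section{Convergence to a radial solution}\label{s4}

In this section $1<p\le2$ and $0$ is not removable. Put $V=e^{-2t}f'(u)$. This function is bounded by Theorem \ref{ub}.

\begin{lem}\label{prof}
Every sequence $t_k\to\infty$ has a subsequence along which $V(t_k+\tau,\theta)$ converges locally uniformly to
\[
V_\infty(\tau)=\frac{2\omega^2}{\cosh^2(\omega(\tau-c))}
\]
for some $0\le\omega<1$ and $c\in\R$.
\end{lem}

\begin{proof}
Let $\ga_k=w(t_k)\to\infty$, $g_k=p\ga_k^{p-1}$ and $m_k=e^{-2t_k}g_kf(\ga_k)\le C$. Set
\[
Z_k(\tau,\theta)=g_k\big(u(t_k+\tau,\theta)-\ga_k\big)-2\tau .
\]
Then $\av{Z_k(0,\cdot)}=0$. By \eqref{c2}, $|\nabla Z_k|\le C$ on each compact set for large $k$, with $C$ independent of the set. The expansion \eqref{G1} holds for any sequence $\ga_k\to\infty$. It shows that $-\Delta Z_k$ and $V(t_k+\tau,\theta)$ are both equal to $m_ke^{Z_k}(1+o(1))$, locally uniformly.

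If $m_k\to0$, the lemma holds with $\omega=0$. Otherwise, along a subsequence, $Z_k+\ln m_k\to Z$ in $C^1_{loc}(\R\times\mathbb S^1)$. The limit satisfies
\[
-\Delta Z=e^Z,\qquad|\nabla Z|+e^Z\le C,\qquad\av Z'\le\nu-2<2,
\]
where the last inequality is Corollary \ref{slope}. Such solutions are classical (compare \cite{CW}); we identify $Z$ directly.

Let $\chi=e^{-Z/2}$ and $\zeta=\tau+i\theta$. By the equation, $\chi\Delta\chi-|\nabla\chi|^2=\frac12$, and the function
\[
\chi_{\zeta\zeta}/\chi=\tfrac14Z_\zeta^2-\tfrac12Z_{\zeta\zeta}
\]
is holomorphic. It is bounded by interior estimates, so it is constant. Thus $\chi_{\tau\tau}-\chi_{\theta\theta}=\kappa\chi$ and $\chi_{\tau\theta}=\kappa'\chi$ with real constants $\kappa,\kappa'$. Averaging in $\theta$ gives $\kappa'=0$. Therefore
\[
\chi=\chi_1(\tau)+\chi_2(\theta),\qquad\av{\chi_2}=0,\qquad\chi_1''=\kappa\chi_1,\qquad\chi_2''=-\kappa\chi_2 .
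\]
There are two cases.
\begin{itemize}
\item If $\chi_2\equiv0$, then $\chi_1\chi_1''-\chi_1'^2=\frac12$. Hence $\kappa=\omega^2$ with $\omega>0$, and $\chi_1=\cosh(\omega(\tau-c))/(\sqrt2\,\omega)$.
\item If $\chi_2\not\equiv0$, then $\kappa=\omega^2$ with $\omega$ a positive integer. Since $\chi_1>\max(-\chi_2)>0$, the function $\chi_1$ is again a positive multiple of $\cosh(\omega(\tau-c))$.
\end{itemize}
In both cases $\av Z/\tau\to2\omega$ as $\tau\to-\infty$. So $2\omega\le\nu-2<2$. This excludes the second case, and $e^Z=\chi_1^{-2}=V_\infty$.
\end{proof}

\begin{prop}\label{decay}
Let $N(t)=\max_\theta|\varphi(t,\theta)|$. Then $N(t)=O(e^{-\alpha t})$ for every $\alpha\in(0,\beta)$.
\end{prop}

\begin{proof}
We claim that there are $L>0$ and $t_1\ge L+1$ such that
\begin{equation}\label{three}
N(t)\le\frac12\max_{|\tau|\le L}e^{-\alpha|\tau|}N(t+\tau)+e^{-\alpha t}\quad\mbox{for }t\ge t_1.
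\end{equation}
If not, then for each $k$ the inequality fails with $L=k$ at some $t_k\ge2k$. The functions $\psi_k(\tau,\theta)=\varphi(t_k+\tau,\theta)/N(t_k)$ then satisfy $|\psi_k|\le2e^{\alpha|\tau|}$ for $|\tau|\le k$, and $N(t_k)>e^{-\alpha t_k}$.

By the mean value theorem, $e^{-2t}(f(u)-f(w))=\tilde V\varphi$, where $\tilde V(t,\theta)=V(t,\theta')$ for some $\theta'$. Hence
\[
-\Delta\varphi=\tilde V\varphi-\av{\tilde V\varphi}+O(e^{-\beta t}).
\]
By Lemma \ref{prof} and elliptic estimates, a subsequence of $\psi_k$ converges in $C^1_{loc}$ to a function $\psi$ with
\[
-\Delta\psi=V_\infty(\tau)\psi,\qquad\av\psi=0,\qquad|\psi|\le2e^{\alpha|\tau|},\qquad\max_\theta|\psi(0,\theta)|=1 .
\]
A real Fourier coefficient $y(\tau)$ of $\psi$ of order $n\ge1$ solves $-y''+n^2y=V_\infty y$. Since $V_\infty$ decays exponentially and $\alpha<n$, both $y$ and $y'$ are $O(e^{-n|\tau|})$. The operator $-\partial_\tau^2+\omega^2-V_\infty$ annihilates the positive function $1/\cosh(\omega(\tau-c))$, so it is nonnegative. Therefore
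\[
0=\int_\R\big(y'^2+n^2y^2-V_\infty y^2\big)\ge(n^2-\omega^2)\int_\R y^2 .
\]
As $\omega<1$, every coefficient vanishes and $\psi\equiv0$. This contradiction proves \eqref{three}.

Since $N$ is bounded, $M_T=\sup_{t\ge t_1-L}e^{\alpha\min(t,T)}N(t)$ is finite for each $T$. By \eqref{three}, $M_T\le\max\{C,\frac12M_T+1\}$ with $C$ independent of $T$. Letting $T\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<\alpha<\alpha'<\beta$. By Proposition \ref{decay} and the boundedness of $V$,
\[
E(t):=w''+e^{-2t}f(w)=O(e^{-\alpha't}).
\]
We look for a solution $w+\xi$ of $w_0''=-e^{-2t}f(w_0)$ as a fixed point of
\[
\mathcal T\xi(t)=-\int_t^\infty(\tau-t)\Big[e^{-2\tau}\big(f(w+\xi)-f(w)\big)+E\Big](\tau)\ud\tau .
\]
Put $q=b\bar S$. By \eqref{F} and \eqref{c2}, for large $t$ we have
\[
e^{-2t}f'(w+\xi)\le C_2\,q(t)\quad\mbox{whenever }|\xi|\le e^{-\alpha t}.
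\]
By \eqref{c1}, $\int_T^{2T}q\le b(2T)w'(T)\le C$, so $\int_1^tq=O(\ln t)$. Define
\[
\Theta(t)=\exp\Big(-\alpha t-\frac{2C_2}\alpha\int_1^tq\Big).
\]
Then $t^{-C}e^{-\alpha t}\le\Theta(t)\le e^{-\alpha t}$ for large $t$. Since $se^{-\alpha s}\le1/\alpha$,
\[
C_2\int_t^\infty(\tau-t)q(\tau)\Theta(\tau)\ud\tau\le\frac{C_2}\alpha e^{-\alpha t}\int_t^\infty q(\tau)\,e^{-\frac{2C_2}\alpha\int_1^\tau q}\ud\tau\le\frac12\Theta(t).
\]
Moreover, $\int_t^\infty(\tau-t)|E(\tau)|\ud\tau\le\frac12\Theta(t)$ for $t\ge t_2$, if $t_2$ is large. Thus $\mathcal T$ is a contraction, in the norm $\sup|\xi|/\Theta$, of the set of continuous functions $\xi$ on $[t_2,\infty)$ with $|\xi|\le\Theta$.

Its fixed point gives a radial solution $u_0(e^{-t})=w(t)+\xi(t)$, which tends to $+\infty$ at the origin. By Proposition \ref{decay},
\[
|u-u_0|\le N+\Theta\le Ce^{-\alpha t}=C|x|^\alpha .
\]
Finally, the fixed point obtained from a larger exponent belongs, for large $t$, to the set defined by a smaller one. By uniqueness of the fixed point, $u_0$ does not depend on $\alpha$.
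\end{proof}

\end{document}
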